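\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\rL}{\mathrm L}
\newcommand{\rW}{\mathrm W}
\newcommand{\sL}{\mathcal L}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Phix}{\mathbf\Phi}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diag}{diag}
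\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Well-posed boundary conditions for waves on metric graphs]{Waves on Metric Graphs:\\ All Well-Posed Boundary Conditions in $\rL^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all restrictions of $a(\cdot)\frac{d^2}{ds^2}$ which generate a cosine family on $\rL^1(\RR_+,\CC^\ell)\times\rL^1([0,1],\CC^m)$. Nothing is assumed about the form of the boundary conditions. We show that they must be given by measures acting on $f$ and $f'$, in such a way that a matrix formed from the atoms in the endpoints is invertible. Conversely, this determinant condition yields a cosine family on $\rL^p$ for $1\le p<\infty$, for a class of continuous coefficients of locally bounded variation. For every $p>1$ we exhibit a generator which is not of this form.
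\end{abstract}

\maketitle

\section{Introduction}

Diffusion and waves on a metric graph are modeled by the Cauchy problems
\begin{equation}\label{acp}
\begin{cases}\dot u(t)=Gu(t),\\ u(0)=f_0,\end{cases}
\qquad\text{and}\qquad
\begin{cases}\ddot u(t)=Gu(t),\\ u(0)=f_0,\ \dot u(0)=f_1,\end{cases}
\end{equation}
where $G$ is a second order differential operator on the edges whose domain describes their coupling. Well-posedness of the second problem means that $G$ generates a cosine family. The first one is then governed by an analytic semigroup, see \cite[Sect.~3.14]{ABHN}.

We ask which domains have this property. Consider for simplicity $G\subset\mu(\cdot)^2\frac{d^2}{ds^2}$ on $\rL^p([0,1],\CC^m)$, where $\mu$ is diagonal, positive, continuous and of bounded variation. Impose
\begin{equation}\label{bc-intro}
\int_{[0,1]}d\Phi_0\,f=0,\qquad \int_{[0,1]}d\Phi_1\,f'+\int_{[0,1]}d\Psi\,f=0
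\end{equation}
for matrix-valued measures, with $2m$ scalar conditions in total. By Theorem~\ref{main}, $G$ generates a cosine family if
\begin{equation}\label{det-intro}
\det\begin{pmatrix}\Phi_0\{0\}&\Phi_0\{1\}\\-\Phi_1\{0\}\mu(0)^{-1}&\Phi_1\{1\}\mu(1)^{-1}\end{pmatrix}\ne0 .
\end{equation}
The main point is the converse for $p=1$. If $D(G)$ is \emph{any} subspace of $\rW^{2,1}$ for which $G$ generates a cosine family, then it has a description \eqref{bc-intro} satisfying \eqref{det-intro}.

Our starting point is the theorem of Engel and Kramar Fijav\v z \cite[Thm.~2.3]{EKF}. For Lipschitz coefficients it derives generation from the invertibility of an operator $\mathcal R_{t_0}$ on an $\rL^p$-space of functions of time. In \cite{EKF2} the same authors treat first order operators and obtain necessary conditions, which give a characterization for boundary conditions built essentially from point evaluations. Hussein \cite{Hus} characterized the Laplacians on $\rL^2$ which generate semigroups and cosine families, for conditions involving only the values of $f$ and $f'$ in the vertices. Various other conditions, including non-local ones, have been handled by the method of images, see \cite{Bob,BM,BR}. These works start from a prescribed class of conditions, and we know of no earlier classification without such a restriction. Here we
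\begin{itemize}
\item classify all generators on $\rL^1$, for compact and non-compact graphs,
\item reduce the hypothesis of \cite[Thm.~2.3]{EKF} to a finite determinant, and prove the converse of that theorem for $p=1$,
\item replace Lipschitz continuity of the coefficients by a condition on their variation,
\item obtain a characterization as in \cite{Hus} for all $p$, variable coefficients and a class of non-local conditions,
\item show that the classification fails for each $p>1$.
\end{itemize}
We do not obtain a description of all generators for $p>1$.

For sufficiency we integrate along characteristics and close a feedback loop at the boundary. This follows the pattern of \cite{ABE,EKF}, with the coupling of the characteristics now given by a measure. The determinant is a form of Birkhoff's regularity determinant, cf.~\cite{Min}, and corresponds to the condition ``atomic at zero'' for neutral equations \cite{HV}. For necessity we reverse the method of images: we show that every generator produces a bounded reflection operator, and that on $\rL^1$ such an operator acts at small scales like a constant matrix. This step is related in spirit to the factorization theory for Wiener--Hopf operators with measure kernels of Douglas and Taylor \cite{DT}, which we do not use.

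Section~\ref{sec:gen} contains the main theorem, its proof, and the case of boundary matrices. Section~\ref{sec:app} gives applications. The appendix contains the result on reflection operators and some standard facts.

\section{Generation of cosine families}\label{sec:gen}

\subsection{The setup}
Fix $\ell,m\ge0$ with $N:=\ell+2m>0$, and $1\le p<\infty$. A function on the edges is a pair $f=(f^e,f^i)$ with $f^e:\RR_+\to\CC^\ell$ and $f^i:[0,1]\to\CC^m$. We regard it as one function on the disjoint union $I$ of $\RR_+$ and $[0,1]$, and treat matrix functions in the same way. Let
\[
X:=\rL^p(\RR_+,\CC^\ell)\times\rL^p([0,1],\CC^m),
\]
and let $\rW^{k,p}$ be the corresponding Sobolev spaces. The symbol $\lesssim$ denotes an inequality up to a constant, and $\hat u$ is the Laplace transform in time.

\begin{asu}\label{asu}
The coefficient is $a=q\mu^2q^{-1}$ on $I$, where
\begin{enumerate}
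\item[(i)] $\mu$ is diagonal with positive entries, and $q,q^{-1},\mu,\mu^{-1}$ are bounded,
\item[(ii)] $\sup\{\Var_{I'}q+\Var_{I'}\mu: I'\subset I\text{ an interval},\ |I'|\le\eps\}\to0$ as $\eps\to0$.
\end{enumerate}
\end{asu}

Lipschitz functions satisfy (ii). On $[0,1]$ it just says that $q$ and $\mu$ are continuous and of bounded variation. We put $c:=q\mu q^{-1}$ and define the maximal operator
\[
A:=a\,\tfrac{d^2}{ds^2},\qquad D(A):=\rW^{2,p}.
\]
Its graph norm is equivalent to the Sobolev norm. Further let
\begin{gather*}
\Gamma f:=(f^e(0),f^i(0),f^i(1))\in\CC^N,\\
\mathbf c:=\diag(c^e(0),c^i(0),-c^i(1)),\qquad \mathbf q:=\diag(q^e(0),q^i(0),q^i(1)).
\end{gather*}

Divide $I$ into consecutive closed unit intervals $I_k$ and set
\[
\|f\|_{(p)}:=\Bigl(\sum_k\sup_{I_k}|f|^p\Bigr)^{1/p},\qquad Z_p:=\{f\text{ continuous}:\|f\|_{(p)}<\infty\}.
\]
Then $\rW^{1,p}\hookrightarrow Z_p\hookrightarrow X$. By the Riesz representation theorem, each $\Phi\in\sL(Z_p,\CC^N)$ is a matrix-valued Radon measure on $I$. Since Borel functions have continuous majorants of comparable norm,
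\begin{equation}\label{measure}
\int_I|f|\,d|\Phi|\lesssim\|f\|_{(p)}\quad\text{for all Borel functions }f.
\end{equation}
The atoms in the endpoints form the $N\times N$ matrix $[\Phi]:=(\Phi^e\{0\},\Phi^i\{0\},\Phi^i\{1\})$.

\begin{defn}
A \emph{boundary system} consists of a decomposition $\CC^N=Y_0\oplus Y_1$, with projections $\pi_0,\pi_1$, and of operators $\Phi_0\in\sL(Z_p,Y_0)$ and $\Phi_1,\Psi\in\sL(Z_p,Y_1)$. It defines the restriction $G\subset A$ and the space $V$ by
\begin{equation}\label{defG}
D(G):=\{f\in\rW^{2,p}:\Phi_0f=0,\ \Phi_1f'+\Psi f=0\},\qquad V:=\{f\in\rW^{1,p}:\Phi_0f=0\}.
\end{equation}
Thus $D(G)=\ker\Lambda$ for $\Lambda f:=\Phi_0f+\Phi_1f'+\Psi f$. The system is \emph{regular} if the matrix
\[
\DD:=[\Phi_0]-[\Phi_1]\,\mathbf c^{-1}
\]
is invertible.
\end{defn}

\subsection{The main result}

\begin{thm}\label{main}
Under Assumption~\ref{asu} the following holds.
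\begin{enumerate}
\item[(a)] Let $1\le p<\infty$. The operator defined by a regular boundary system generates a cosine family on $X$ with phase space $V\times X$.
\item[(b)] Let $p=1$. An arbitrary restriction $G\subset A$ generates a cosine family if and only if it is defined by some regular boundary system.
\item[(c)] Let $p=1$. The operator defined by a given boundary system generates a cosine family with phase space $V\times X$ if and only if this system is regular.
\end{enumerate}
\end{thm}

The proof has four parts. The first gives (a), the next two give (b), and the last gives (c). All of them rely on the following description of the waves on the edges.

\subsubsection*{Characteristics}
For $y=(v,z)$ put
\[
H:=\begin{pmatrix}0&a\\ Id&0\end{pmatrix},\qquad
P:=\frac12\begin{pmatrix}q^{-1}&-\mu q^{-1}\\q^{-1}&\mu q^{-1}\end{pmatrix},\qquad
Ly:=\tfrac12(\Gamma v-\mathbf c\,\Gamma z).
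\]
Then $P^{-1}=\left(\begin{smallmatrix}q&q\\-q\mu^{-1}&q\mu^{-1}\end{smallmatrix}\right)$ and $PH=-\diag(d_j)P$, where $\diag(d_j):=\diag(\mu,-\mu)$. The $j$-th component of $Py$ has an \emph{entry point} $o_j$. This is $0$ if $d_j>0$, and the right end ($1$ or $\infty$) if $d_j<0$. The values of the $N$ components with finite entry points, taken in these points, form the vector $\mathbf q^{-1}Ly$. We index its entries accordingly. For some $\gamma>0$ the travel times satisfy
\[
\gamma|r-s|\le\theta_j(r,s):=\Bigl|\int_r^s\frac{d\xi}{d_j(\xi)}\Bigr|\le\gamma^{-1}|r-s|.
\]
For $\lambda\ge1$, $x\in X^2$ and $b\in\CC^N$ define, with oriented integrals,
\begin{align*}
(PF_\lambda x)_j(s)&:=\int_{o_j}^se^{-\lambda\theta_j(r,s)}(Px)_j(r)\frac{dr}{d_j(r)},\\
(PE_\lambda b)_j(s)&:=e^{-\lambda\theta_j(o_j,s)}(\mathbf q^{-1}b)_j\qquad(:=0\text{ if }o_j=\infty),\\
(PK_\lambda y)_j(s)&:=\int_{o_j}^se^{-\lambda\theta_j(r,s)}\bigl(dP(r)\,y(r)\bigr)_j .
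\end{align*}
For continuous $y$ of locally bounded variation and $w=Py$ we have $dw=P\,dy+dP\,y$. Hence the equation $\lambda y-Hy'=x$ is equivalent to $dw_j=d_j^{-1}((Px)_j-\lambda w_j)\,ds+(dP\,y)_j$ for all $j$. By variation of constants, for Borel functions $y$ with $\|y\|_{(p)}<\infty$,
\begin{equation}\label{stat}
y\in(\rW^{1,p})^2,\ \ \lambda y-Hy'=x,\ \ Ly=b\quad\iff\quad y=F_\lambda x+E_\lambda b+K_\lambda y.
\end{equation}

We extend functions of $t\ge0$ by zero. Then $E_\lambda$ and $K_\lambda$ correspond under the Laplace transform to
\begin{align*}
(P\sE g)_j(t,s)&:=(\mathbf q^{-1}g)_j\bigl(t-\theta_j(o_j,s)\bigr),\\
(P\sK y)_j(t,s)&:=\int_{o_j}^s\bigl(dP(r)\,y(t-\theta_j(r,s),r)\bigr)_j .
\end{align*}
Likewise $F_\lambda x$ is the transform of $\sF x$. Here $(P\sF x)_j(t,s):=(Px)_j(r)$ if some $r$ between $o_j$ and $s$ satisfies $\theta_j(r,s)=t$, and $(P\sF x)_j(t,s):=0$ otherwise.

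For $\omega\ge1$ and $\kappa\in\{p,\infty\}$ we use the norms
\[
\|g\|_{\kappa,\omega}:=\|e^{-\omega t}g\|_{\rL^\kappa(\RR_+)},\qquad
\tn y_\kappa:=\bigl\|s\mapsto\|y(\cdot,s)\|_{\kappa,\omega}\bigr\|_{(p)} .
\]
The Borel functions with $\tn y_\kappa<\infty$ form a Banach space, modulo those of norm zero. Given a boundary system, we write $\Phix y:=\Phi_0v+\Phi_1z$, the measures acting in the variable $s$.

\begin{lem}\label{est}
With constants independent of $\omega,\lambda\ge1$, and with $o(1)$ referring to $\omega\to\infty$ or $\lambda\to\infty$, the following holds.
\begin{enumerate}
\item[(i)] $\tn{\sK y}_\kappa\le o(1)\tn y_\kappa$, $\tn{\sE g}_\kappa\lesssim\|g\|_{\kappa,\omega}$, $\tn{\sF x}_p\lesssim\|x\|_p$ and $\tn{\sF x}_\infty\lesssim\|x\|_{(p)}$.
\item[(ii)] $\|\Phix y\|_{\kappa,\omega}+\|\Psi v\|_{\kappa,\omega}\lesssim\tn y_\kappa$ and $\|\Phix\sE g-\DD g\|_{\kappa,\omega}\le o(1)\|g\|_{\kappa,\omega}$.
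\item[(iii)] $\sF x$, $\sE g$ and $\sK y$ are continuous functions of $t\ge0$ with values in $X^2$. Their norms at time $t$ are $\lesssim\|x\|_p$, $e^{\omega t}\|g\|_{p,\omega}$ and $e^{\omega t}\tn y_p$, respectively. The last two vanish at $t=0$.
\item[(iv)] $\|K_\lambda y\|_{(p)}\le o(1)\|y\|_{(p)}$, $\|E_\lambda b\|_{(p)}\lesssim|b|$ and $\Phix E_\lambda\to\DD$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A delay by $\theta$ multiplies $\|\cdot\|_{\kappa,\omega}$ by $e^{-\omega\theta}$. So Minkowski's inequality gives, on each component of $I$,
\[
\|\sK y(\cdot,s)\|_{\kappa,\omega}\lesssim\int e^{-\gamma\omega|r-s|}\|y(\cdot,r)\|_{\kappa,\omega}\,|dP|(r).
\]
Let $\eps_n(\omega):=\sup_k\sup_{s\in I_k}\int_{I_{k+n}}e^{-\gamma\omega|r-s|}|dP|(r)$. Since $P$ inherits Assumption~\ref{asu}(ii), each $\eps_n(\omega)$ tends to zero, and $\eps_n(\omega)\lesssim e^{-\gamma|n|}$. Thus $\sum_n\eps_n(\omega)\to0$, and Young's inequality for sequences gives the first estimate. The others follow from $\|\sE g(\cdot,s)\|_{\kappa,\omega}\lesssim e^{-\gamma s}\|g\|_{\kappa,\omega}$ and $\|\sF x(\cdot,s)\|_{\kappa,\omega}\lesssim\|e^{-\gamma|\cdot-s|}x\|_\kappa$.

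(ii) The first estimate follows from \eqref{measure} and Minkowski's inequality. Let $g_o$ be the block of $g$ belonging to an endpoint $o$. The components entering at $o$ contribute $(g_o,\mp c(o)^{-1}g_o)$ to $\sE g(\cdot,o)$, with the upper sign for $o=0$. Applying the atoms of $\Phix$ to these contributions gives $\DD g$. The remainder has norm
\[
\lesssim\|g\|_{\kappa,\omega}\sum_{o_j\ne\infty}\int_{s\ne o_j}e^{-\gamma\omega|s-o_j|}\,d(|\Phi_0|+|\Phi_1|)(s),
\]
and the integrals tend to zero by dominated convergence.

(iii) In travel time coordinates the components of $P\sF x$ and $P\sE g$ are truncated translates of $\rL^p$-functions, which proves the claims about them. For the same reason, for fixed $r$ the function $s\mapsto y(t-\theta_j(r,s),r)$ depends continuously on $t$ in $\rL^p$ and vanishes for $t=0$. Its norm in $\rL^p(I_k)$ is $\lesssim e^{\omega t}e^{-\gamma\dist(r,I_k)}\|y(\cdot,r)\|_{p,\omega}$. Integrate against $|dP|(r)$ and use Young's inequality and dominated convergence.

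(iv) Repeat the proofs of (i) and (ii) with the factors $e^{-\lambda\theta}$ in place of the delays.
\end{proof}

For large $\lambda$ let $e_\lambda b$ be the first block of $(Id-K_\lambda)^{-1}E_\lambda b$. By \eqref{stat} the second block is $\lambda^{-1}(e_\lambda b)'$, and
\begin{equation}\label{kernel}
e_\lambda:\CC^N\to\ker(\lambda^2-A)\quad\text{is bijective, with inverse}\quad f\mapsto L(f,\lambda^{-1}f').
\end{equation}
By Lemma~\ref{est}(iv) every boundary system satisfies
\begin{equation}\label{limit}
\lim_{\lambda\to\infty}(\pi_0+\lambda^{-1}\pi_1)\Lambda e_\lambda=\DD .
\end{equation}
From now on $Ju(t):=\int_{-\infty}^tu(r)\,dr$.

\begin{proof}[Proof of Theorem~\ref{main}, 1$^{\text{st}}$ part]
Let $\DD$ be invertible and $\omega$ large. Given $(f_0,f_1)\in V\times X$, put $x:=(f_1,f_0')$. We look for $g$ such that
\begin{equation}\label{feedback}
y=(v,z):=(Id-\sK)^{-1}(\sF x+\sE g)\quad\text{satisfies}\quad\Phix y+J\Psi v+\Psi f_0=0\ \text{ on }\RR_+.
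\end{equation}
This equation is affine in $g$. Since $J$ has norm at most $1/\omega$, its linear part is $\DD+o(1)$ in operator norm by Lemma~\ref{est}. Hence a Neumann series gives a solution, linear in the data, with
\[
\|g\|_{p,\omega}+\tn y_p\lesssim\|f_0\|_{\rW^{1,p}}+\|f_1\|_p .
\]
Since $y=\sF x+\sE g+\sK y$, Lemma~\ref{est}(iii) shows that $y$ is continuous in $X^2$, with norm at most $e^{\omega t}$ times a multiple of the same bound.

Put $u:=f_0+Jv$. For $\lambda>\omega$ we get from \eqref{stat} that $\hat v,\hat z\in\rW^{1,p}$ and
\[
\lambda\hat v-a\hat z'=f_1,\qquad\lambda\hat z-\hat v'=f_0',\qquad\lambda\hat u-\hat v=f_0 .
\]
Thus $\hat u'=\hat z$ and $\hat u\in\rW^{2,p}$. The components of \eqref{feedback} in $Y_0$ and $Y_1$ give $\Phi_0\hat v=0$ and $\Phi_1\hat u'+\Psi\hat u=0$. Consequently $(\hat u,\hat v)\in D(G)\times V$ and
\[
(\lambda-\sG)(\hat u,\hat v)=(f_0,f_1)\qquad\text{for }\sG:=\begin{pmatrix}0&Id\\G&0\end{pmatrix},\quad D(\sG):=D(G)\times V.
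\]
By \eqref{kernel} and \eqref{limit}, $\lambda^2-G$ is injective for large $\lambda$, and so is $\lambda-\sG$. The transform of $(u,z)$ takes values in the closed subspace $\{(f,f'):f\in V\}$ of $X^2$, hence so does $(u,z)$. Therefore $(f_0,f_1)\mapsto(u(t),v(t))$ is a strongly continuous, exponentially bounded family on $V\times X$ whose Laplace transform is the resolvent of $\sG$. Now (a) follows from (F1) and (F2) in Section~\ref{sec:facts}.
\end{proof}

We record a consequence for $p=1$ and the Dirichlet operator $G_D$, given by $Y_0=\CC^N$ and $\Phi_0=\Gamma$. Denote its cosine and sine families by $C_D$ and $S_D$. If $\|x\|_{(1)}<\infty$, the above Neumann series converge for $\kappa=\infty$ as well, so $\tn y_\infty\lesssim\|x\|_{(1)}$. Hence the functions $v(t)$, $0\le t\le1$, have a common majorant of $\rL^1$-norm $\lesssim\|x\|_{(1)}$. This holds at first for almost all $t$, and then for all $t$ by continuity in $X$. For $f\in D(G_D)$ and the data $(0,f)$ and $(f,0)$ we obtain
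\begin{equation}\label{maximal}
\bigl\|\max_k|C_D(t_k)f|\bigr\|_1\lesssim\|f\|_{(1)},\qquad
\bigl\|\max_k|G_DS_D(t_k)f|\bigr\|_1\lesssim\|f'\|_{(1)},
\end{equation}
uniformly over finite sets $\{t_k\}\subset[0,1]$.

\subsubsection*{Waves and their inputs}
Let $v_g$ be the first block of $(Id-\sK)^{-1}\sE g$. We next recover the input $g$ from $v_g$.

\begin{lem}\label{lower}
For large $\lambda$ we have $|b|\lesssim\lambda^{1/p}\|e_\lambda b\|_p$. For $p=1$ and large $\omega$ we have $\|g\|_{1,\omega}\lesssim\omega\int_0^\infty e^{-\omega t}\|v_g(t)\|_1\,dt$.
\end{lem}

\begin{proof}
Choose the endpoint $o$ for which $\|g_o\|_{1,\omega}$ is largest, and let $|s-o|\le1/\omega$. The components entering at $o$ reach $s$ with delay at most $1/(\gamma\omega)$. So their contribution to the first block of $\sE g(\cdot,s)$ has norm $\gtrsim\|g\|_{1,\omega}$. Those entering at the opposite end contribute $\lesssim e^{-\gamma\omega/2}\|g\|_{1,\omega}$. The terms containing $\sK$ contribute $o(1)\|g\|_{1,\omega}$. Thus $\|v_g(\cdot,s)\|_{1,\omega}\gtrsim\|g\|_{1,\omega}$, and we integrate in $s$. In the same way $|e_\lambda b|\gtrsim|b|$ on an interval of length $1/\lambda$.
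\end{proof}

For the rest of the proof let $p=1$, and let $G\subset A$ generate a cosine family $C$. Fix $\omega$ so large that the preceding results hold for $\omega$ and for all $\lambda>\omega$, and that $\|C(t)\|+\|C_D(t)\|\lesssim e^{(\omega-1)|t|}$. Constants may now depend on $\omega$. For functions on $\RR$ put
\[
\|u\|_\omega:=\int_\RR e^{-\omega t}\|u(t)\|\,dt,\qquad\tau_\xi u:=u(\cdot-\xi),\qquad\check u:=u(-\,\cdot).
\]
Let $\sU$ consist of all $U:\RR\to\CC^N$ which vanish near $-\infty$ and satisfy $\|U\|_\omega<\infty$. As $\sE$ and $\sK$ commute with delays, $v_U$ is defined by translation for all $U\in\sU$. It is continuous in $X$, the value $v_U(t)$ depends only on $U|_{(-\infty,t)}$, and
\begin{equation}\label{vU}
\|v_U(t)\|_1\lesssim e^{\omega t}\|U\|_\omega,\qquad
\|U\|_\omega\lesssim\|v_U\|_\omega\lesssim\|U\|_\omega,\qquad
\hat v_U(\lambda)=e_\lambda\hat U(\lambda)\quad(\lambda>\omega).
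\end{equation}
We call a continuous $u:\RR\to X$ a \emph{wave} if it vanishes near $-\infty$, $\|u\|_\omega<\infty$, and $J^2u(t)\in D(A)$ with $AJ^2u(t)=u(t)$ for all $t$.

\begin{lem}\label{waves}
The waves are exactly the functions $v_U$, $U\in\sU$. If $v_U$ vanishes on $(-\infty,0)$, then so does $U$.
\end{lem}

\begin{proof}
The transform of $(J^2v_U,v_U)$ lies in the closed graph of $A$, so $v_U$ is a wave. Conversely, let $u$ be a wave and put $u_\eps:=\eps^{-2}(Id-\tau_\eps)^2J^2u$. Then $\|u_\eps-u\|_\omega\to0$ as $\eps\downarrow0$. Moreover, $e^{-\omega t}u_\eps$ is continuous and integrable with values in $\rW^{2,1}$. Hence
\[
U_\eps:=L(u_\eps,J\partial_su_\eps)\in\sU .
\]
Since $\hat u_\eps(\lambda)\in\ker(\lambda^2-A)$, \eqref{kernel} gives $\hat u_\eps=e_\lambda\hat U_\eps$, that is, $u_\eps=v_{U_\eps}$. By \eqref{vU} the $U_\eps$ converge in $\|\cdot\|_\omega$ to some $U$ with $v_U=u$. They vanish on every left half-line on which $u$ vanishes, and $U$ is unique by \eqref{vU}.
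\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, 2$^{\text{nd}}$ part]
We attach a convolution kernel and a reflection operator to $G$. The space $D(G)$ is closed in $\rW^{2,1}$. For $\lambda>\omega$ we have $\lambda^2\in\rho(G)$, so $\rW^{2,1}=D(G)\oplus\ker(\lambda^2-A)$. Thus $D(G)=\ker\Lambda$ for a surjective $\Lambda\in\sL(\rW^{2,1},\CC^N)$, and $\Lambda e_\lambda$ is invertible for $\lambda>\omega$.

The vector $\Lambda J^2v_U(0)$ depends only on $U|_{(-\infty,0)}$. It is $\lesssim\|U\|_\omega$ by \eqref{vU}, because $AJ^2v_U=v_U$. By $\rL^1$--$\rL^\infty$ duality and translation invariance, there is a matrix function $h$, vanishing for $t<0$, such that
\begin{equation}\label{h}
|h(t)|\lesssim e^{\omega t},\qquad\Lambda J^2v_U=h*U\quad(U\in\sU),\qquad\Lambda e_\lambda=\lambda^2\hat h(\lambda).
\end{equation}

Let $U_0\in\rL^1((-2,0),\CC^N)$, $v:=v_{U_0}$ and $f:=v(0)$. Define
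\[
u(t):=v(t)\quad(t\le0),\qquad u(t):=2C(t)f-v(-t)\quad(t\ge0).
\]
Then $u$ is continuous and $\|u\|_\omega\lesssim\|U_0\|_1$. Integrating $u(t)+u(-t)=2C(t)f$ twice gives
\begin{equation}\label{glue}
J^2u(t)+J^2u(-t)=2J^2v(0)+2\int_0^t(t-r)C(r)f\,dr .
\end{equation}
By (F3) the integral belongs to $D(G)$, and $G$ maps it to $C(t)f-f$. For $t\ge0$ it follows that $J^2u(t)\in D(A)$ and $AJ^2u(t)=2C(t)f-v(-t)=u(t)$. So $u$ is a wave, and $u=v_U$ with $\|U\|_\omega\lesssim\|U_0\|_1$. Lemma~\ref{waves}, applied to $u-v$, gives $U=U_0$ on $(-\infty,0)$. Applying $\Lambda$ to \eqref{glue} shows that $(h*U)(t)+(h*U)(-t)$ is constant. Hence the distribution $(h*U)''$ is odd.

We have verified the hypotheses of Theorem~\ref{rigid}. It provides complementary projections $\pi_0,\pi_1$, an invertible matrix $M$, and a measure $\nu$ on $\RR_+$ with $\nu\{0\}=Id$. After replacing $\Lambda$ by $M^{-1}\Lambda$, its conclusion reads
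\begin{equation}\label{normal}
(\pi_0+\lambda^{-1}\pi_1)\Lambda e_\lambda=\hat\nu(\lambda)^{-1},\qquad\lambda>\omega .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, 3$^{\text{rd}}$ part]
We show that $\Lambda$ is given by measures. Put $\Lambda_j:=\pi_j\Lambda$ and
\[
(Tf)(t):=\Lambda_0C_D(t)f+\Lambda_1S_D(t)f,\qquad f\in D(G_D),\ t\ge0.
\]
By (F3) the function $C(t)f-C_D(t)f$, extended by zero to $t<0$, is a wave. So it equals $v_g$, where $g$ is supported in $\RR_+$ and $\|g\|_\omega\lesssim\|f\|_1$. Applying $\Lambda$ to its Laplace transform gives $\lambda\Lambda R(\lambda^2,G_D)f=-\Lambda e_\lambda\hat g$. By \eqref{normal} this means $\nu*Tf=-g$. For large $\omega'$ we have $\int_{(0,\infty)}e^{-\omega't}d|\nu|\le\frac12$, whence $\|Tf\|_{\omega'}\le2\|g\|_{\omega'}$. Thus $T$ extends to a bounded operator $X\to\rL^1([0,2],\CC^N)$.

Let $F:[0,1]\to D(G_D)$ be continuous in the graph norm. Approximating $F$ by step functions and using Lemma~\ref{lattice}, we find
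\begin{equation}\label{diagonal}
\int_0^1|(TF(t))(t)|\,dt\le\sup_{\{t_k\}}\int_0^1\max_k|(TF(t_k))(t)|\,dt\lesssim\sup_{\{t_k\}}\bigl\|\max_k|F(t_k)|\bigr\|_1,
\end{equation}
where $\{t_k\}$ runs through the finite subsets of $[0,1]$. Choose $\chi\in\mathrm C_c^\infty(0,1)$ with integral $1$. For $f\in D(G_D^2)$ the two formulas for $C_D(2t)$ in (F3) give
\begin{align*}
\Lambda_0f&=\int_0^1\chi(t)\bigl(2\Lambda_0C_D(t)\,C_D(t)f-\Lambda_0C_D(2t)f\bigr)\,dt,\\
\Lambda_1f&=-\int_0^1\bigl(2\chi(t)\Lambda_1S_D(t)\,G_DS_D(t)f+\tfrac12\chi'(t)\Lambda_1S_D(2t)f\bigr)\,dt .
\end{align*}
The second terms contribute $\lesssim\|f\|_1$. To the first terms we apply \eqref{diagonal} and \eqref{maximal}, with $F(t)=C_D(t)f$ and $F(t)=G_DS_D(t)f$, respectively. The result is
\begin{equation}\label{order}
|\Lambda_0f|\lesssim\|f\|_{(1)},\qquad|\Lambda_1f|\lesssim\|f'\|_{(1)}+\|f\|_{(1)} .
\end{equation}
By density these estimates hold on $D(G_D)=\rW^{2,1}\cap\ker\Gamma$. They extend to $\rW^{2,1}$, since $\Gamma$ is bounded on $Z_1$ and has a right inverse $\CC^N\to\rW^{2,1}$.

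Put $Y_j:=\rg\pi_j$. By \eqref{order} and the Hahn--Banach theorem there is a boundary system with $\Lambda_0f=\Phi_0f$ and $\Lambda_1f=\Phi_1f'+\Psi f$. Since $\hat\nu(\lambda)\to Id$, \eqref{limit} and \eqref{normal} give $\DD=Id$. Together with (a) this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, 4$^{\text{th}}$ part]
Let $G$ be defined by a given boundary system and generate a cosine family with phase space $V\times X$. Mark by a tilde the regular system just constructed. As $\Lambda$ has the same kernel as the surjection $\tilde\Lambda$, we have $\Lambda=M\tilde\Lambda$ for an invertible $M$. Uniqueness of the phase space gives $V=\tilde V$. So $\pi_0\Lambda$ and $\tilde\pi_0\tilde\Lambda$ have the same kernel, that is, $M\tilde Y_1=Y_1$. Thus $M$ is block triangular with invertible diagonal blocks. By \eqref{limit} and \eqref{normal},
\[
\DD=\lim_{\lambda\to\infty}(\pi_0+\lambda^{-1}\pi_1)M(\tilde\pi_0+\lambda\tilde\pi_1)\hat\nu(\lambda)^{-1}=\pi_0M\tilde\pi_0+\pi_1M\tilde\pi_1,
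\]
which is invertible. Together with (a) this proves (c).
\end{proof}

\begin{rem}
(i) In \cite{EKF} the functions $q,\mu$ are Lipschitz, the measures $\Phi_0,\Phi_1$ are finite, and the second condition is $\Phi_1(f'+Bf)=0$, where $B\in\sL(X)$ leaves $\rW^{1,p}$ invariant. By the closed graph theorem $\Phi_1B$ is bounded on $\rW^{1,p}$, so $\Phi_1Bf=\int k_0f+\int k_1f'$ with $k_0,k_1\in\rL^{p'}$. Hence these conditions have the form \eqref{defG}, and $B$ does not affect $\DD$.

(ii) By its definition in \cite[Lem.~2.2]{EKF}, $\mathcal R_{t_0}$ is the restriction of $\Phix\sE$ to $[0,t_0]$, up to a constant invertible factor. Now $\Phix\sE$ is the convolution with a measure $\eta$ on $\RR_+$ such that $\eta\{0\}=\DD$. If $\DD$ is invertible, then so is $\mathcal R_{t_0}$, by a Neumann series in the norm $\|\cdot\|_{p,\omega}$. If $\DD b=0$ for some $b\ne0$, then $g=\one_{[t_0-\eps,t_0]}b$ satisfies $\|\eta*g\|_{\rL^p(0,t_0)}\le|\eta|((0,\eps])\,\|g\|_p$, so $\mathcal R_{t_0}$ is not invertible. Thus part (a) contains \cite[Thm.~2.3]{EKF}, and part (c) contains its converse for $p=1$.
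\end{rem}

The restriction to $p=1$ in (b) and (c) cannot be removed. The next example uses a weakly singular kernel, as is familiar from non-atomic neutral equations \cite{BHS}, and the classical relation between left and right fractional integrals \cite[\S11]{SKM}.

\begin{exa}
Let $p>1$, $0<\alpha<1/p$, $\ell=1$, $m=0$, $q=\mu=1$, $Y_0=\CC$ and
\[
\Phi_0f:=\int_0^\infty s^{\alpha-1}f(s)\,ds .
\]
This functional is bounded on $Z_p$, and $\DD=0$. Here $\sK=0$. Writing $Px=(x^+,x^-)$, equation \eqref{feedback} becomes
\[
\int_0^t(t-r)^{\alpha-1}g(r)\,dr=-\int_0^\infty(r+t)^{\alpha-1}x^+(r)\,dr-\int_t^\infty(r-t)^{\alpha-1}x^-(r)\,dr .
\]
We claim that it is solved by
\[
g(t):=-\cos(\pi\alpha)\,x^-(t)-\frac{\sin\pi\alpha}\pi\ \mathrm{p.v.}\!\int_0^\infty\Bigl(\frac rt\Bigr)^\alpha\Bigl(\frac{x^+(r)}{r+t}+\frac{x^-(r)}{r-t}\Bigr)dr .
\]
The Hilbert transform is bounded on $\rL^p(\RR,|t|^\beta dt)$ for $-1<\beta<p-1$. With $\beta=-\alpha p$ this gives $\|g\|_p\lesssim\|x\|_p$, so it suffices to consider test functions $x^\pm$. Expansion in powers of $1/\zeta$ and analytic continuation show that
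\[
\frac{\sin\pi\alpha}\pi\int_0^t\frac{(t-\xi)^{\alpha-1}\xi^{-\alpha}}{\zeta-\xi}\,d\xi=\frac1\zeta\Bigl(1-\frac t\zeta\Bigr)^{\alpha-1},\qquad\zeta\in\CC\setminus[0,t].
\]
For $\zeta=r\in(0,t)$ the principal value is the mean of the two boundary values, namely $-\cos(\pi\alpha)r^{-\alpha}(t-r)^{\alpha-1}$. Inserting $g$ and using these formulas with $\zeta=\pm r$ proves the claim.

Moreover, $\Phi_0e_\lambda$ is a fixed non-zero multiple of $\lambda^{-\alpha}$, so $\lambda^2-G$ is injective. The first part of the proof used regularity only for these two facts. Hence $G$ generates a cosine family with phase space $V\times X$. Any boundary system defining $G$ has $\Lambda$ proportional to $\Phi_0$, so by \eqref{limit} none is regular. For the same reason, by Theorem~\ref{main}(b), this boundary condition does not give a cosine family on $\rL^1(\RR_+)$.
\end{exa}

\subsection{Boundary conditions via ``boundary matrices''}
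If the matrices $[\Phi_0]$ and $[\Phi_1]$ have full rank, then regularity is necessary for every $p$, and already for the diffusion equation.

\begin{cor}\label{rank}
Let $1\le p<\infty$, and let $G$ be defined by a boundary system with $\rg[\Phi_0]=Y_0$ and $\rg[\Phi_1]=Y_1$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\det\DD\ne0$.
\item[(ii)] $G$ generates a cosine family.
\item[(iii)] $G$ generates a $C_0$-semigroup.
\end{enumerate}
\end{cor}

\begin{proof}
Only (iii)$\Rightarrow$(i) remains to be shown. Suppose that $\DD b=0$ and $b\ne0$, and put $\Lambda_\lambda:=(\pi_0+\lambda^{-1}\pi_1)\Lambda$. Choose $\chi\in\mathrm C_c^\infty(-1,1)$ equal to $1$ near $0$. For $\xi,\eta\in\CC^N$ let $k_\lambda(\xi,\eta)$ be equal to
\[
\chi(\lambda(s-o))\bigl(\xi_o+\lambda(s-o)\eta_o\bigr)
\]
within distance $1/\lambda$ of each endpoint $o$, and zero elsewhere. By dominated convergence, $\Lambda_\lambda k_\lambda(\xi,\eta)\to[\Phi_0]\xi+[\Phi_1]\eta$. The limit map is onto $\CC^N$, and $\Lambda_\lambda e_\lambda b\to0$ by \eqref{limit}. So there are $(\xi_\lambda,\eta_\lambda)\to0$ with
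\[
f_\lambda:=e_\lambda b-k_\lambda(\xi_\lambda,\eta_\lambda)\in D(G).
\]
Lemma~\ref{lower} gives $\|f_\lambda\|_p\gtrsim\lambda^{-1/p}$, while $\|(\lambda^2-G)f_\lambda\|_p=o(\lambda^{2-1/p})$. This contradicts the Hille--Yosida estimate.
\end{proof}

The corollary covers all conditions $M_0\Gamma f+M_1\Gamma f'=0$ with $N\times N$ matrices such that $(M_0,M_1)$ has rank $N$. Indeed, take $Y_1:=\rg M_1$, any complement $Y_0$, and $\Phi_0:=\pi_0M_0\Gamma$, $\Phi_1:=M_1\Gamma$, $\Psi:=\pi_1M_0\Gamma$. For such conditions, $a=Id$ and $p=2$, the equivalence of (ii) and (iii) and an algebraic criterion for them are due to Hussein \cite{Hus}.

\section{Applications to waves and diffusion on metric graphs}\label{sec:app}

\subsection{Non-local Kirchhoff conditions}
Let $a=\mu^2$ be diagonal, and group the $N$ ends of the edges into vertices. At a vertex $\mathsf v$ of degree $n$ denote by $f_j(\mathsf v)$ and $\partial f_j(\mathsf v)$, $1\le j\le n$, the values and the derivatives into the edges. We impose
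\[
f_j(\mathsf v)-f_n(\mathsf v)=\phi_jf\quad(j<n),\qquad\sum_{j=1}^n\alpha_j\,\partial f_j(\mathsf v)=\phi_nf'+\psi f .
\]
The weights $\alpha_j\in\CC$ are not all zero, $\phi_j,\psi\in Z_p^*$, and the $\phi_j$ have no atoms in the endpoints. All these data may depend on $\mathsf v$. Corollary~\ref{rank} applies. A vector $b$ lies in $\ker\DD$ exactly when $b_1=\dots=b_n$ and $\sum_j\alpha_jb_j/\mu_j(\mathsf v)=0$ at each vertex. So, for $1\le p<\infty$, either problem in \eqref{acp} is well-posed if and only if
\[
\sum_{j=1}^n\frac{\alpha_j}{\mu_j(\mathsf v)}\ne0\qquad\text{at every vertex }\mathsf v.
\]

\subsection{Integral conditions on the derivative}
For $k\in\rL^\infty[0,1]$ consider $G\subset\frac{d^2}{ds^2}$ on $\rL^1[0,1]$ with
\[
f(0)=\int_0^1k(s)f'(s)\,ds,\qquad f(1)=0 .
\]
Then $G$ generates a cosine family if and only if $k$ has a representative of bounded variation and $k(0+)\ne-1$.

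To see this, put $\Lambda f:=(f(0)-\int kf',f(1))$. Since $e_\lambda b=b_1e^{-\lambda s}+b_2e^{-\lambda(1-s)}$, the matrices $\Lambda e_\lambda$ stay bounded as $\lambda\to\infty$. The operator $\tilde\Lambda$ of a regular system defining $G$ differs from $\Lambda$ by an invertible matrix, so \eqref{limit} forces $\tilde Y_1=\{0\}$. By Theorem~\ref{main}(b), $G$ is therefore a generator exactly when $\Lambda$ is a measure with $\det[\Lambda]\ne0$. The first condition says that $k$ has bounded variation, and integration by parts then gives $\det[\Lambda]=1+k(0+)$.

\subsection{From $\rL^1$ to $\rL^p$}
On a compact graph the space $Z_p=\mathrm C([0,1],\CC^m)$ does not depend on $p$. Hence, if any $G\subset A$ generates a cosine family on $\rL^1([0,1],\CC^m)$, then by parts (b) and (a) of Theorem~\ref{main} its part in $\rL^p([0,1],\CC^m)$ generates a cosine family for every $1\le p<\infty$.

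\appendix
\section{}

\subsection{Reflection operators on $\rL^1$}
We keep the notation $\sU$, $\|\cdot\|_\omega$, $\tau_\xi$, $\check U$ and $J$. Let $h$ be a measurable $N\times N$ matrix function which vanishes for $t<0$ and satisfies $|h(t)|\lesssim e^{\omega t}$. For $\sigma=\pm1$ let $\sU_\sigma$ be the space of all $U\in\sU$ for which the distribution $(h*U)''$ is even ($\sigma=1$) or odd ($\sigma=-1$). Functions on subintervals of $\RR$ are extended by zero.

\begin{thm}\label{rigid}
Assume that $\hat h(\lambda)$ is invertible for $\lambda>\omega$. Assume also that every $U_0\in\rL^1((-2,0),\CC^N)$ agrees on $(-\infty,0)$ with some $U\in\sU_{-1}$ satisfying $\|U\|_\omega\lesssim\|U_0\|_1$. Then there are complementary projections $\pi_0,\pi_1$, an invertible matrix $M$, and a matrix measure $\nu$ on $\RR_+$ with $\int e^{-\omega t}d|\nu|<\infty$ and $\nu\{0\}=Id$, such that
\[
\lambda^2\hat h(\lambda)\hat\nu(\lambda)=M(\pi_0+\lambda\pi_1),\qquad\lambda>\omega .
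\]
\end{thm}

\begin{proof}
\emph{Step 1: the reflection operator.} Let $\nu$ be a $\CC^N$-valued measure on $\RR_+$ with $\int e^{-\omega t}d|\nu|<\infty$. If $(h*\nu)''$ is even or odd, then it is supported in $\{0\}$. As $h*\nu$ is a locally bounded function vanishing for $t<0$, there is $\beta\in\CC^N$ with
\begin{equation}\label{parity}
h*\nu=\beta t\,\one_{\RR_+}\ \text{ in the even case},\qquad h*\nu=\beta\,\one_{\RR_+}\ \text{ in the odd case}.
\end{equation}
The vector $\beta$ determines $\nu$, because $\hat h$ is invertible. So the space
\[
\sN:=\{U\in\sU_1:U=0\text{ on }(-\infty,0)\}
\]
is finite dimensional. If $\nu$ is a function, then $h*\nu$ is continuous, which forces $\beta=0$ in the odd case. Hence the extension in the hypothesis is unique. It defines a bounded linear map $Q:U_0\mapsto U$.

Let $U\in\sU_\sigma$ be supported in $[-1,\infty)$ and let $0<\xi\le1$. Then $\tau_{-\xi}U-\sigma\tau_\xi U$ belongs to $\sU_{-1}$, so it is the image under $Q$ of its restriction to $(-2,0)$. This gives
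\begin{equation}\label{transl}
\|\tau_{-\xi}U-\sigma\tau_\xi U\|_\omega\lesssim\|U\|_{\rL^1(-1,\xi)},\qquad\|U\|_\omega\lesssim\|U\|_{\rL^1(-1,1)} .
\end{equation}
The second estimate follows from the first with $\xi=1$, since $\|\tau_{\pm1}U\|_\omega=e^{\mp\omega}\|U\|_\omega$. If $U$ is supported in $[-\xi,\infty)$, then $\tau_\xi U$ vanishes for $t<0$, and we obtain
\begin{equation}\label{reflect}
\tau_{-2\xi}U-\sigma U=\tau_{-\xi}Q\tau_{-\xi}(\one_{(-\infty,\xi)}U).
\end{equation}

\emph{Step 2: averaging.} For $0<r\le\frac14$ and $W\in\rL^1$ supported in $[-r,r]$ put
\[
B_rW:=\frac1r\int_r^{2r}\tau_{-\xi}Q\tau_{-\xi}W\,d\xi .
\]
Then $\|B_rW\|_\omega\lesssim\|W\|_1$, uniformly in $r$. If $W$ is supported in $[-\frac r2,\frac r2]$ and $|\zeta|\le\frac r2$, then $B_r\tau_\zeta W=\tau_{-\zeta}\frac1r\int_{r-\zeta}^{2r-\zeta}\tau_{-\xi}Q\tau_{-\xi}W\,d\xi$. Therefore
\begin{equation}\label{commute}
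\|B_r\tau_\zeta W-\tau_{-\zeta}B_rW\|_\omega\lesssim\frac{|\zeta|}r\|W\|_1 .
\end{equation}
Fix $0\le\rho_n\in\mathrm C_c^\infty(-\frac1n,0)$ with integral $1$. The matrix functions $B_r(\rho_nId)$, defined columnwise, converge vaguely along a subsequence to a matrix measure $k_r$. The atoms $\Sigma_r:=k_r\{0\}$ are bounded uniformly in $r$.

Let $W$ be supported in $[-\eta,\eta]$, where $\eta\le\frac r2$. Write $\rho_n*W=\int(\tau_\zeta\rho_n)W(\zeta)\,d\zeta$. For large $n$, \eqref{commute} gives
\[
\|B_r(\rho_n*W)-B_r(\rho_nId)*\check W\|_\omega\lesssim\frac\eta r\|W\|_1 .
\]
By lower semicontinuity of the norm, the same bound holds for $B_rW-k_r*\check W$. On $(-\eta,\eta)$ only the restriction of $k_r$ to $[-2\eta,2\eta]$ contributes to this convolution. Thus
\begin{equation}\label{atom}
\|B_rW-\Sigma_r\check W\|_{\rL^1(-\eta,\eta)}\lesssim\delta_r(\eta)\|W\|_1,\qquad
\delta_r(\eta):=\frac\eta r+|k_r|\bigl(\{0<|t|\le2\eta\}\bigr).
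\end{equation}
For fixed $r$ we have $\delta_r(\eta)\to0$ as $\eta\to0$. Choose $r_j\to0$ such that $\Sigma_{r_j}$ converges, and call the limit $\Sigma$.

\emph{Step 3: reflection at small scales.} Let $U_n\in\sU_\sigma$ be bounded in $\|\cdot\|_\omega$ and supported in $[-\eps_n,\infty)$, where $\eps_n\to0$. Pass to a subsequence such that $|U_n|\,dt$ converges vaguely to a measure $\mathfrak m$. We claim that
\begin{equation}\label{small}
\lim_{\eta\to0}\limsup_{n\to\infty}\|U_n+\sigma\Sigma\check U_n\|_{\rL^1(-\eta,\eta)}=0 .
\end{equation}
Let $\eps_n<\eta\le\frac r2$ and $W_n:=\one_{(-\eta,\eta)}U_n$. Averaging \eqref{reflect} gives
\[
\sigma U_n+B_rW_n=\frac1r\int_r^{2r}\bigl(\tau_{-2\xi}U_n-\tau_{-\xi}Q\tau_{-\xi}(\one_{(\eta,\xi)}U_n)\bigr)\,d\xi .
\]
The norm of the right-hand side in $\rL^1(-\eta,\eta)$ is $\lesssim\|U_n\|_{\rL^1(\eta,5r)}$. The upper limit of this quantity is at most $\mathfrak m([\eta,5r])$. By \eqref{atom},
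\[
\limsup_{n\to\infty}\|\sigma U_n+\Sigma\check U_n\|_{\rL^1(-\eta,\eta)}\lesssim\mathfrak m((0,5r])+\delta_r(\eta)+|\Sigma_r-\Sigma|,
\]
with a constant independent of $r$ and $\eta$. Let first $\eta\to0$ and then $r=r_j\to0$. The intervals $(0,5r]$ decrease to the empty set, so \eqref{small} follows.

\emph{Step 4: bounded sequences of both parities.} Fix $b\in\CC^N$ and $\sigma=\pm1$. We construct $U_n\in\sU_\sigma$, bounded in $\|\cdot\|_\omega$, with $U_n=\rho_nb$ on $(-\infty,0)$. For $\sigma=-1$ take $U_n:=Q(\rho_nb)$.

For $\sigma=1$ note that $(h*Q(\rho_n'b))''$ is odd and vanishes near $-\infty$. So it has compact support and integral zero, and its primitive is even. Hence $JQ(\rho_n'b)\in\sU_1$, and this function equals $\rho_nb$ for $t<0$. Let $U_n$ minimize the $\rL^1(-1,1)$-norm in $JQ(\rho_n'b)+\sN$. By \eqref{transl} it suffices to show that these minima are bounded.

Suppose they tend to infinity along a subsequence, and put $\tilde U_n:=U_n/\|U_n\|_{\rL^1(-1,1)}$. These functions have distance $1$ from $\sN$ in $\rL^1(-1,1)$. They are bounded in $\|\cdot\|_\omega$ by \eqref{transl}, and $\|\tilde U_n\|_{\rL^1(-1,0)}\to0$. Along a further subsequence, \eqref{small} implies
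\[
\lim_{\eta\to0}\limsup_{n\to\infty}\|\tilde U_n\|_{\rL^1(-1,\eta)}=0 .
\]
By the first estimate in \eqref{transl}, translations act equicontinuously on $(\tilde U_n)$. The Kolmogorov--Riesz theorem gives a subsequence converging in $\rL^1_{\mathrm{loc}}(\RR)$ to some $\tilde U\in\sU$, which vanishes for $t<0$. All supports lie in $[-1,\infty)$, so $h*\tilde U_n\to h*\tilde U$ as distributions. Thus $\tilde U\in\sN$, a contradiction.

\emph{Step 5: conclusion.} Along a subsequence, the functions $U_n$ of Step~4 satisfy \eqref{small} and converge vaguely to a measure $\nu_b^\sigma$ on $\RR_+$ with $\int e^{-\omega t}d|\nu_b^\sigma|<\infty$. Again $h*U_n\to h*\nu_b^\sigma$ as distributions, so $(h*\nu_b^\sigma)''$ has parity $\sigma$. For all but countably many $\eta>0$,
\[
\int_{-\eta}^0U_n\to b,\qquad\int_0^\eta U_n\to\nu_b^\sigma([0,\eta))-b .
\]
Integrating $U_n+\sigma\Sigma\check U_n$ over $(0,\eta)$ and over $(-\eta,0)$, we deduce from \eqref{small} that
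\[
\nu_b^\sigma\{0\}=b-\sigma\Sigma b\qquad\text{and}\qquad b=\Sigma^2b .
\]
Hence $\pi_0:=\frac12(Id-\Sigma)$ and $\pi_1:=\frac12(Id+\Sigma)$ are complementary projections. Choose bases of their ranges. Define the matrix measure $\nu$ by $\nu b:=\frac12\nu_b^{+1}$ for the basis vectors of $\rg\pi_0$, and by $\nu b:=\frac12\nu_b^{-1}$ for those of $\rg\pi_1$. Then $\nu\{0\}=Id$. By \eqref{parity}, $\lambda^2\hat h\hat\nu=M(\pi_0+\lambda\pi_1)$ for a constant matrix $M$. It is invertible because $\hat h(\lambda)$ and $\hat\nu(\lambda)$ are invertible for large $\lambda$.
\end{proof}

\subsection{Auxiliary results}\label{sec:facts}
We use the following facts from \cite{ABHN}.
\begin{enumerate}
\item[(F1)] If the Laplace transform of a strongly continuous, exponentially bounded operator family is the resolvent of an operator $\sG$ for large $\lambda$, then the family is a $C_0$-semigroup with generator $\sG$ \cite[Thm.~3.1.7]{ABHN}.
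\item[(F2)] A closed operator $G$ generates a cosine family $C$ on $X$ if and only if there is a Banach space $V$ with $D(G)\hookrightarrow V\hookrightarrow X$ such that $\left(\begin{smallmatrix}0&Id\\G&0\end{smallmatrix}\right)$, with domain $D(G)\times V$, generates a $C_0$-semigroup on $V\times X$. The \emph{phase space} $V\times X$ is unique. The semigroup is $\left(\begin{smallmatrix}C&S\\GS&C\end{smallmatrix}\right)$, where $S(t)=\int_0^tC(r)\,dr$ \cite[Thm.~3.14.11]{ABHN}.
\item[(F3)] In this case $\hat C(\lambda)=\lambda R(\lambda^2,G)$. For $f\in X$ we have $\int_0^t(t-r)C(r)f\,dr\in D(G)$, and $G$ maps this vector to $C(t)f-f$. For $f\in D(G)$ we have $C(2t)f=2C(t)^2f-f=f+2S(t)GS(t)f$ \cite[Sect.~3.14]{ABHN}.
\end{enumerate}
The last lemma is the classical regularity of operators between $\rL^1$-spaces.

\begin{lem}\label{lattice}
Let $T$ be a bounded operator between $\rL^1$-spaces of functions with values in finite dimensional spaces. Then $\|\max_k|Tf_k|\|_1\lesssim\|\max_k|f_k|\|_1$, uniformly over all finite families $(f_k)$.
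\end{lem}

\begin{proof}
Passing to components and using density, we may assume that $f_k=\sum_jc_{kj}\one_{\Omega_j}$ are scalar simple functions on a common partition. Then $\max_k|Tf_k|\le\sum_j\max_k|c_{kj}|\,|T\one_{\Omega_j}|$, and integration gives the claim.
\end{proof}

\end{document}
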